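\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Dc}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{Classifying linear categories of partitions generated on four points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{category of partitions, tensor category, non-easy quantum group}

\begin{abstract}
For every loop parameter $\delta\in\C\setminus\{0,1,2\}$, we classify the categories generated by an arbitrary set of linear combinations of partitions on at most four points. For $\delta>4$, exactly 37 of them are closed under the involution, and 24 of these are non-easy. Further categories appear for $\delta\le4$. We deduce that the approximation algorithm of Gromada and Weber is exact on four points with length bound ten, and that this bound is optimal.
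\end{abstract}

\maketitle

\section*{Introduction}

Linear combinations of set partitions can be tensored, composed and reflected, a closed loop being replaced by a number $\delta$. Families of subspaces stable under these operations are known as \emph{linear categories of partitions}. For $\delta=N\in\mathbb N$, they describe the compact quantum groups $S_N\subseteq G\subseteq O_N^+$ \cite{Wor88,BS09}. The categories spanned by partitions are called \emph{easy} and were classified in \cite{RW16}. Non-easy examples were found in \cite{GW18,GW19,Maa18}. For low-degree results on categories containing all non-crossing partitions, see \cite{McC26}.

Gromada and Weber \cite{GW19} searched by computer for non-easy categories with one generator on at most four points. They determined the candidates on three points for $\delta\ne0,1,2$. On four points, they obtained a polynomial system and solved it under additional vanishing assumptions, largely setting aside the range $\delta\le4$. A solution of degree nine remained undecided, as did two families involving $\sqrt{4-\delta}$ and $\sqrt{3-\delta}$.

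We solve this classification problem for all $\delta\neq0,1,2$, with no assumption on the form or the number of the generators. The antilinear involution is compatible with composition only for real $\delta$, so we first classify without it.

\begin{thmA}
Let $\delta\in\C\setminus\{0,1,2\}$. The categories generated on at most four points are those of Theorems \ref{T.irr} and \ref{T.red}. Their number is given in Table~\ref{t.count}, and exactly $13$ of them are easy. All of them are closed under the involution if $-1\le\delta\le4$. Exactly $37$ are closed under it if $\delta>4$, and exactly $33$ if $\delta<-1$.
\end{thmA}

\begin{table}[h]
\begin{tabular}{l|ccccc}
$\delta$&$-1$&$(3\pm\sqrt5)/2$&$3$&$4$&other\\\hline
without the double singleton&20&32&57&28&21\\
with the double singleton&20&20&23&23&20\\\hline
total&40&52&80&51&41
\end{tabular}\medskip
\caption{Number of categories generated on at most four points}\label{t.count}
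\end{table}

For $\delta>4$, the theorem says that the constructions of \cite{GW18,GW19} already produce every involutive example. The family with $\sqrt{4-\delta}$ consists of genuine non-easy categories, and these extend to categories whose generator changes sign under rotation. The family with $\sqrt{3-\delta}$ generates the double singleton unless $\delta=3$ or $\delta=(3\pm\sqrt5)/2$. The values $\delta=0,1,2$, where the algebra of partitions on four points is not semisimple, are not treated here.

The lists are stated in Section~\ref{sec.list}. In Section~\ref{sec.cand}, we reduce the problem to finitely many candidates by playing composition against rotation, in the spirit of Bisch and Jones \cite{BJ00}. Section~\ref{sec.exist} constructs the categories. Section~\ref{sec.wheel} removes the other candidates using one diagram, the octahedron with a vertex removed. This choice is suggested by Conway's basic polyhedra \cite{Con70}. Section~\ref{sec.red} deals with the double singleton, and Section~\ref{sec.end} draws the consequences.

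\section{Preliminaries}

Throughout, $\delta\in\C\setminus\{0,1,2\}$, $n:=\delta-1$ and $m:=\delta-2$.

\subsection{Categories and germs}
Let $P(k)$ be the vector space whose basis consists of the partitions of $k$ points on a line. We use the tensor product, the cyclic rotation $R$, and the \emph{contraction}, which joins two neighbouring points and erases them, with a factor $\delta$ if a block disappears. A \emph{category} is a family of subspaces $K(k)\subseteq P(k)$ that contains the pair $\sqcap$ and is closed under these operations. Equivalently, it contains the value of every planar diagram whose vertices are labelled by its elements. The linear categories of \cite{GW19} are the categories closed under the antilinear reflection.

The \emph{germ} of $K$ is $(K(1),\dots,K(4))$. Categories generated on at most four points correspond bijectively to germs. We call $K$ \emph{irreducible} if it does not contain the double singleton, that is, if $K(2)=\C\,\sqcap$.

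Let $NC$ be the category spanned by the non-crossing partitions, and $B$ the one spanned by the partitions with blocks of size at most two. For a category $K$, let $\Nc_K(k)$ consist of the elements of $K(k)$ whose complete contraction with every element of $K(k)$ is zero. These \emph{negligible} elements form an ideal, so $L+\Nc_K$ is a category for every category $L\subseteq K$.

For $\delta=N\in\mathbb N$, the usual functor maps $P(k)$ onto the $S_N$-invariants of $(\C^N)^{\otimes k}$. Its kernel is $\Nc_P(k)$, which vanishes for $k\le N$. Any category of $S_N$-invariant tensors can be pulled back along it.

\subsection{Black and white points}
Let $\one_k$ be the partition of $k$ points with one block, and put $\circ:=\delta^{-1/2}\one_1$. The identity strand is the sum of two idempotents, the \emph{white} strand $\circ\otimes\circ$ and the \emph{black} strand $\pi$. Thus the generating object splits as $1\oplus V$ with $\dim V=n$. Multiplying each white point by $-1$ defines the automorphism $\Tc$ of \cite{GW18}.

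Put $Q_k:=\delta^{k/2-1}\pi^{\otimes k}\one_k$, and draw it as a vertex with $k$ black legs. The definition gives the following rules.
\begin{itemize}
\item $Q_0=1$, $Q_1=0$, and $Q_2$ is the black strand.
\item A loop at a vertex is a factor $n$.
\item An edge between distinct vertices equals the shrunk edge minus the deleted edge.
\end{itemize}
Hence $j$ parallel edges equal $(n^j-(-1)^j)/\delta$ times the merged vertex plus $(-1)^j$ times their deletion. A closed graph evaluates to its flow polynomial; compare \cite{FK10}. Replacing singletons by $\circ$ and larger blocks by the $Q_j$ turns the partitions into another basis of $P(k)$. For $k\le3$, its Gram matrix is diagonal up to reflection, with entries among $1,n,nm$. So $\Nc_P$, $\Nc_{NC}$ and $\Nc_B$ vanish on at most three points.

\subsection{The algebra on four points}
We view $P(4)$ as an algebra, with upper points $1,2$ and lower points $4,3$. Its pairings are $E=\{12\}\{34\}$, the identity $I=\{14\}\{23\}$, and $X=\{13\}\{24\}$. Their black versions are $E_\bullet,I_\bullet,X_\bullet$. In the new basis, $p\in P(4)$ has the coordinates $e$ (all points white), $c_{12},c_{23},c_{34},c_{41},d_{13},d_{24}$ (the indicated points black), and $b_1,\dots,b_4$ (the indicated point white). In addition, it has the black part
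$$p_\bullet=\alpha_1E_\bullet+\alpha_2I_\bullet+\xi X_\bullet+\kappa Q_4.$$

We have $P(4)\cong M_2\oplus M_3\oplus\C\s l\oplus\C\s w$. The components of $p$ along the idempotents $\s l,\s w$ are $l=\alpha_2-\xi$ and $w=\alpha_2+\xi$. The block $M_2$ acts on $\circ\otimes\circ$ and $Q_2$. The block $M_3$ acts on the three copies $\pi\otimes\circ$, $\circ\otimes\pi$, $m^{-1/2}Q_3$ of $V$, and $p$ has the component
$$M=\begin{pmatrix}c_{41}&d_{24}&\sqrt m\,b_3\\ d_{13}&c_{23}&\sqrt m\,b_4\\ \sqrt m\,b_2&\sqrt m\,b_1&w+m\kappa\end{pmatrix}.$$
The trace $\Tr$, obtained by closing up a diagram, takes the values $1$, $n$, $nm/2$, $\delta(\delta-3)/2$ on the minimal idempotents of the four blocks. A rotation invariant element is written as $(e,c,d,b,\alpha,\xi,\kappa)$. For instance, $E+I=(2,1,0,0,1,0,0)$.

\section{The classification}\label{sec.list}

\subsection{Case without the double singleton}
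The corner of $P(4)$ cut out by $I-E/\delta$ is $A=\C\s z\oplus M_3\oplus\C\s l\oplus\C\s w$. We define the \emph{weight} of $(z,M,l,w)\in A$ to be
\begin{equation}\label{eq.weight}
2mz+nm(M_{11}+M_{22})-2nM_{33}-nm\,l-\delta(\delta-3)w.
\end{equation}
Put $o:=(1,-1,0)^T/\sqrt2$ and $\s a:=oo^T$. Write the vectors of $o^\perp$ as $u=(u_1/\sqrt2,u_1/\sqrt2,u_2)^T$. If $u^Tu=1$, then $\s x:=uu^T$ and $\s y:=1_{M_3}-\s a-\s x$ are idempotents. With $s:=u_1^2$, the weights are
$$\begin{array}{cccccc}
\s x&\s y&\s z&\s a&\s l&\s w\\\hline
n(\delta s-2)&n(\delta(1-s)-2)&2m&nm&-nm&-\delta(\delta-3).
\end{array}$$
Each $s\ne0,1$ comes from two idempotents $\s x$, which $\Tc$ exchanges. Each $s\in\{0,1\}$ comes from one.

\begin{defn}
Choose $u$ and divide $\s x,\s y,\s z,\s a,\s l,\s w$ into classes of total weight zero. The algebra $S$ spanned by the class sums is called a \emph{scheme}. We denote it by listing the classes, as in $\s{x|al|yzw}$. The names $\s x$ and $\s y$ may be interchanged.

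If $\s{xa}$ is a class, put $q:=ou^T-uo^T\in M_3$. If $\s{xz}$ is a class, then $u$ is proportional to $(1,1,\epsilon\sqrt m)^T$ with $\epsilon^2=\delta+1$, and we put
$$v:=-n\circ^{\otimes3}+(1+R+R^2)(Q_2\otimes\circ)+\epsilon Q_3.$$
A \emph{candidate} is the family $(0,\C\sqcap,0,\C E+S)$, optionally enlarged by $v$, by $q$, or by both, whenever these are defined.
\end{defn}

\begin{thm}\label{T.irr}
The germs of irreducible categories are exactly the candidates whose scheme is not one of the following.
\begin{enumerate}
\item[(a)] $\s{xza|ylw}$ for $\delta\ne3$, and $\s{x|za|ylw}$ for $\delta=-1$.
\item[(b)] $\s{xzl|yaw}$.
\item[(c)] $\s{xzal|yw}$ for $\delta\ne-1,3$.
\item[(d)] $\s{x|zl|yaw}$ and $\s{xw|zl|ya}$ for $\delta=3$.
\end{enumerate}
\end{thm}

Let us make the list explicit. The set $\s{al}$ has weight zero, and
$$\begin{array}{ccccccc}
\s{za}&\s{zl}&\s{zw}&\s{aw}&\s{lw}&\s{zaw}&\s{zlw}\\\hline
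m(\delta+1)&-m(\delta-3)&-n(\delta-4)&2&-2(\delta^2-3\delta+1)&2n&-2n(\delta-3).
\end{array}$$
This determines the possible classes containing neither $\s x$ nor $\s y$. If $\s x$ and $\s y$ lie in different classes, the weight condition determines $s$. The resulting germs for $\delta\neq3$ are listed in Table~\ref{t.irr}, where we count the choices of $\s x$, $v$ and $q$.

\begin{table}[h]
\begin{tabular}{llll}\hline
line&$\delta$&scheme&number of germs\\\hline
1&any&$\s{xyzalw}$&1\\
2&any&$\s{al|xyzw}$&1\\
3&any&$\s{xl|yzaw}$&1\\
4&any&$\s{x|yzalw}$&2\\
5&any&$\s{xal|yzw}$&2\\
6&any&$\s{x|al|yzw}$&2\\
7&any&$\s{xz|yalw}$&4 (2 if $\delta=-1$)\\
8&any&$\s{xz|al|yw}$&4 (2 if $\delta=-1$)\\
9&any&$\s{xa|yzlw}$&4 (2 if $\delta=4$)\\\hline
10&$-1$&$\s{xzal|yw}$, $\s{xl|za|yw}$, $\s{za|xylw}$&$1+1+1$\\
11&$(3\pm\sqrt5)/2$&$\s{xyza|lw}$, $\s{x|yza|lw}$, $\s{xz|ya|lw}$&$1+2+8$\\
12&4&$\s{zw|xyal}$, $\s{xy|zalw}$, $\s{xy|zw|al}$&$1+1+1$\\
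13&4&$\s{x|y|zalw}$, $\s{x|yal|zw}$, $\s{x|y|zw|al}$&$1+2+1$\\
14&4&$\s{xa|yl|zw}$&2\\\hline
\end{tabular}\medskip
\caption{Irreducible germs for $\delta\ne3$}\label{t.irr}
\end{table}

For $\delta=3$, the idempotent $\s w$ has weight zero. It either forms its own class or joins any class of one of the following nine divisions. The second row counts the germs that remain after the exclusions.
\begin{equation}\label{eq.three}
\setlength{\arraycolsep}{4pt}
\begin{array}{ccccccccc}
\s{xyzal}&\s{al|xyz}&\s{zl|xya}&\s{xl|yza}&\s{x|yzal}&\s{xal|yz}&\s{xzl|ya}&\s{x|al|yz}&\s{x|zl|ya}\\\hline
2&3&3&3&6&10&8&14&8
\end{array}
\end{equation}

\subsection{Case with the double singleton}
Let $Y\in P(4)$ be the basis element with coordinate $d_{13}$.

\begin{thm}\label{T.red}
A germ containing the double singleton is determined by its black part $H\subseteq P(4)$ and by the subset of $\{\circ,Y,Q_3,Q_3\otimes\circ\}$ that it contains. Precisely the following combinations occur. The space $H$ is spanned by $E_\bullet,I_\bullet$ and one of
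$$\emptyset,\quad\{X_\bullet\},\quad\{Q_4\},\quad\{X_\bullet,Q_4\},\quad\{mX_\bullet-2Q_4\}\ \text{ (the last only for $\delta=3,4$)}.$$
The subset is $\emptyset$, $\{Y\}$ or $\{\circ,Y\}$. If $Q_4\in H$, it may also be $\{Q_3\}$, $\{Q_3,Y\}$, $\{Q_3\otimes\circ,Y\}$, or the whole set.
\end{thm}

Adding up gives Table~\ref{t.count}.

\section{Reduction to the candidates}\label{sec.cand}

\begin{prop}\label{P.cand}
The germ of an irreducible category $K$ is a candidate.
\end{prop}
\begin{proof}
\emph{The weight.} Every contraction of $p\in K(4)$ is a multiple of $\sqcap$. At the points $1,2$, this reads
$$e+nc_{12}=c_{34}+n\alpha_1+\alpha_2+\xi+n\kappa.$$
Together with its rotations, this gives $c_{12}=c_{34}$, $c_{23}=c_{41}$ and $c_{12}-c_{23}=\alpha_1-\alpha_2$. In particular, $pE=Ep\in\C E$, so $K(4)=\C E\oplus\bar K$ for a unital subalgebra $\bar K\subseteq A$. After subtracting a multiple of $E$ from $p$, we may assume that all $c_{ij}$ equal $c$ and $\alpha_1=\alpha_2=\alpha$. Then
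\begin{equation}\label{eq.cap}
e+mc=\delta\alpha+\xi+n\kappa.
\end{equation}
The component of $p$ in $M_2$ has trace $2e+mc$ and the eigenvalue $e+nc$ on $\sqcap$. Hence $z=e-c$. Multiplied by $2m$, Equation~\eqref{eq.cap} says that \eqref{eq.weight} vanishes. Thus every element of $\bar K$ has weight zero. We now split $K(4)$ into eigenspaces of $R$.

\emph{Eigenvalue $-1$.} Modulo $E-I$, an eigenvector has only the coordinates $d_{24}=-d_{13}$ and $b_1=-b_2=b_3=-b_4$. So it equals $q=ou^T-uo^T$ for some $u\in o^\perp$. Since $-q^2=(u^Tu)\s a+uu^T$ has weight zero, we get
$$2mu_1^2=(4-\delta)u_2^2.$$
Hence these elements form a space of dimension at most one. If $q\ne0$, then $u_2\ne0$ and $u^Tu=\delta u_2^2/2m\ne0$. After normalizing $u$, we obtain $\s a+uu^T\in\bar K$.

\emph{Eigenvalues $\pm i$.} Up to a scalar, a non-zero eigenvector $p$ has only the coordinates $b_j=(\pm i)^j$. Then $p^2$ has $b_j=0$ and $d_{24}=-d_{13}=m$. Its component with eigenvalue $-1$ has $u_1\ne0=u_2$, which we have just excluded.

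\emph{Eigenvalue $1$.} The image $S\subseteq\bar K$ of this eigenspace contains the unit. By the above, it consists of all elements of $\bar K$ with symmetric $M$. It is therefore closed under taking polynomials. Each such $M$ preserves $\C o$ and $o^\perp$. If it were not diagonalizable, its nilpotent part would be an element $uu^T\in S$ with $u_2^2=-u_1^2\ne0$. This has weight $n\delta u_1^2\ne0$, a contradiction.

So the restrictions $M|_{o^\perp}$ form a proper subspace of the symmetric $2\times2$ matrices, spanned by the identity and at most one further diagonalizable matrix. Consequently, $S$ lies in the span of $\s x,\s y,\s z,\s a,\s l,\s w$ for a suitable $u$. Being closed under squares, it is a unital subalgebra of $\C^6$, and hence a scheme. If $q\ne0$ occurs, then $\s a+uu^T$ is a single class, because $\s a$ has non-zero weight.

\emph{Odd lengths.} Clearly $K(1)=0$. Let $p\in K(3)$ have the coordinates $e,c_{12},c_{23},c_{31},b$. Its contractions vanish, so all $c_{ij}$ equal some $c$ and $e=-nc$. Joining two copies of $p$ along two strands must give a multiple of $\sqcap$. Hence $e^2+nc^2=2c^2+mb^2$, that is, $b^2=(\delta+1)c^2$. So $K(3)$ is zero or spanned by one of the elements $v$. In the latter case, $vv^T=n\delta(\s z+uu^T)$ lies in $S$. Here $\s z+uu^T$ is a single class, because $\s z$ has non-zero weight.
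\end{proof}

\section{Constructing the categories}\label{sec.exist}

In this section, we realize every germ allowed by Theorem~\ref{T.irr}. Using $\Tc$, it suffices to treat one choice of $\s x$ for each $s$.

\subsection{Easy categories and their twists}
Lines 1, 2, 4 and 6 of Table~\ref{t.irr} are the easy categories $\langle\,\rangle$, $\langle X\rangle$, $\langle\one_4\rangle$ and $\langle X,\one_4\rangle$. The category $\langle X-2\cdot\one_4\rangle$ is isomorphic to $\langle X\rangle$ for every $\delta$ \cite[\S6.4]{GW19}. It gives line 5.

For line 3, we extend the disjoining map of \cite[\S6.3]{GW19}. On elements of even length, let $\Dc$ multiply each white point by $i$ in odd position and by $-i$ in even position. This respects tensor products and the contraction of the first two points, and $R\Dc=\Dc\Tc R$. Hence $\Dc K$ is a category whenever $K$ is a $\Tc$-stable category vanishing in odd lengths. Line 3 is $\Dc\langle X\rangle$.

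\subsection{Trivalent vertices}\label{secc.tri}
Consider a vertex $t$ with three legs whose contractions vanish. Suppose that $t$ and $Q:=tt^T+E$ are invariant under all permutations of their legs. Let $\ell$ be the value of a loop. We need two instances.
\begin{itemize}
\item The \emph{black instance} has black strands, $t=Q_3$, $Q=Q_4$ and $\ell=n$.
\item The \emph{full instance} has ordinary strands, $t=\delta^{-1/2}v$ and $\ell=\delta$. Indeed, $\delta Q=(n^2+\delta,1,1,\epsilon,0,0,\delta+1)$ is permutation invariant.
\end{itemize}
In both instances, $E,I,X,Q$ are linearly independent.

The relation $tt^T+E=R(tt^T)+I$ shortens a cycle of a trivalent graph, at the cost of terms with fewer vertices. A cycle through just one vertex gives zero. So every graph reduces to a combination of forests, with coefficients that are polynomials in $\ell$ independent of the instance. For a planar graph, we shorten faces and stay planar. A forest with at most four legs is a pairing, the vertex $t$, or $Q$ minus a pairing.

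In the full instance, the categories $\langle v\rangle$ and $\langle v,X\rangle$ thus give lines 7 and 8 with $v$. Their parts of even length give these lines without $v$.

\begin{lem}\label{L.three}
If $\ell=3$, every planar diagram in $X-Q$ with four legs lies in the span of $E,I,X-Q$.
\end{lem}
\begin{proof}
The reduction does not depend on the instance, so we take the black one with $\delta=4$. The group $S_4$ permutes up to sign the orthonormal basis $f_1,f_2,f_3$ of $V$ given by $\frac12(1,1,-1,-1)$, $\frac12(1,-1,1,-1)$, $\frac12(1,-1,-1,1)$. We have $\sum_jf_j^{\otimes4}=\frac12(E+I+X-Q)$. Planar diagrams in this tensor are multiples of non-crossing partitions with even blocks, read in the basis $(f_j)$. There are three such partitions on four points.
\end{proof}

In the full instance, this realizes $\s{xzal|yw}$ for $\delta=3$.

\subsection{Two layers}\label{secc.layers}
The next construction is related to the description of a Birman--Murakami--Wenzl quotient as the symmetric square of the Temperley--Lieb algebra \cite{LR08}. Let $\mathcal U$ be the Temperley--Lieb category with loop value $\sqrt\delta$, generating object $U$, and Kauffman's braiding $\beta$. Fattening partitions identifies $NC(k)$ with $\mathcal U(2k)$ \cite{KS08}. Contraction becomes two nested caps, and $R$ becomes the rotation by two points.

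For $f,f'\in\mathcal U(k)$, draw $f$ on the odd points and $f'$ on the even points, with $f$ lying above $f'$. Call the result $f\star f'\in\mathcal U(2k)$. By regular isotopy, $\star$ respects tensor products and rotations, and contracting both layers amounts to applying $\cap\star\cap$. The latter differs from the nested caps by one crossing, say $\beta\in\operatorname{End}(U\otimes U)=P(2)\cong\C^2$. Choose a square root $\theta$ of $\beta$. Elements of $P(2)$ slide along caps, so
$$\Phi(f\otimes f'):=\theta^{\otimes k}(f\star f')$$
intertwines the layerwise operations with the operations of $NC$. In particular, $\Phi$ preserves complete contractions. For $k\le4$, the corresponding form on $\mathcal U(k)$ is non-degenerate, so $\Phi$ is injective there.

The image of $\Phi$ is thus a category whose germ has dimensions $0,1,0,4$. The eigenvalue $-1$ of $R$ occurs twice on four points. By Proposition~\ref{P.cand}, this is line 9 with $q$. The tensors symmetric in the two layers form a subcategory with dimensions $0,1,0,3$, which is line 9 without $q$.

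\subsection{The value $\delta=-1$}
The algebra $B(4)$ is $M_2\oplus M_2\oplus\C\s l\oplus\C(\s y+\s w)$ with $s=1$. Only its last block has trace zero. Adding $\Nc_B$ to lines 1 and 3 gives $\s{xzal|yw}$ and $\s{xl|za|yw}$. The subspace $NC(4)$ is defined by $l=w$, so intersecting the second category with $NC$ gives $\s{za|xylw}$.

\subsection{The values $\delta=(3\pm\sqrt5)/2$}
Here $\Nc_{NC}(4)=\C(\s l+\s w)$. Adding $\Nc_{NC}$ to lines 1, 4, 7 and 9 gives all of line 11, except for the germs containing both $v$ and $q$.

For these, repeat Section~\ref{secc.layers} with $\mathcal U$ the black part of $NC/\Nc_{NC}$. This is the Fibonacci category, and it inherits a braiding from the Temperley--Lieb category. As $\s l+\s w=0$, the maps $n^{-1/2}Q_2$ and $m^{-1/2}Q_3$ identify $V\otimes V$ with $1\oplus V$, and nested caps with contraction. The spaces $\mathcal U(1),\dots,\mathcal U(4)$ have dimensions $0,1,1,2$ and non-degenerate forms. So the preimage in $NC$ of the image of $\Phi$ has dimensions $0,1,1,5$. The only such candidate is $\s{xz|ya|lw}$ with $v$ and $q$.

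\subsection{The value $\delta=4$}
The invariants of the Weyl group $W(D_4)\supseteq S_4$ have the germ $\s{x|y|zw|al}$. Here $\s x$, $\s y$, $\s z+\s w$ project onto the traceless diagonal matrices in three orthonormal frames. These are the standard frame and the two frames formed, up to sign, by the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$. The group $W(F_4)$ normalizes $W(D_4)$ and induces all permutations of the frames. It therefore permutes the subcategories. Apply it to lines 4, 5, 6 and to the intersection of the $W(D_4)$-invariants with $NC$, whose germ is $\s{x|y|zalw}$. This gives the rest of lines 12 and 13. The categories of $W(D_4)$ and of its non-crossing version were studied by Gromada \cite{Gro20,Gro22}.

The germs $\s{xy|zw|al}$ and $\s{x|y|zw|al}$ are $\Tc$-stable, and so are the categories they generate. On the first germ, $\Dc$ only changes the sign of $d$, and produces line 14 without $q$. The image of the second germ has one more dimension, so it is line 14 with $q$.

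\subsection{The value $\delta=3$}
Here $\Nc_P(4)=\C\s w$. We begin with the germs in which $\s w$ is a class. Adding $\Nc_P$ to lines 1--9 covers all divisions in \eqref{eq.three} except $\s{x|zl|ya}$ and $\s{zl|xya}$.

View $S_3$ as the affine group of $\Z_3$. For even $k$, consider the functions $f$ of $\eta\in\Z_3^k$ that are invariant under $\eta\mapsto-\eta$, under adding a constant in all even positions, and under adding a constant in all odd positions. Such an $f$ defines an $S_3$-invariant tensor, with entry $f(\eta)$ at the index $(\eta_k+\eta_1,\eta_1+\eta_2,\dots,\eta_{k-1}+\eta_k)$ and zero at indices not of this form. Rotation shifts the variables. Contraction sets $\eta_2=\eta_k$ and sums over $\eta_1$. The tensor product multiplies two functions and imposes $\eta_k=\eta_{k+k'}$. So these tensors form a category. Those that are also invariant under negating all even positions form a subcategory.

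For $k=4$, we get the functions of $(\eta_1-\eta_3,\eta_2-\eta_4)$ that are even, respectively even in each variable. The preimages in $P$ are irreducible, contain $\one_4$ and $\s w$, and have dimensions $6$ and $5$ on four points. By Proposition~\ref{P.cand}, their germs are $\s{x|zl|ya|w}$ with and without $q$. Intersecting the latter with its image under $\Tc$ gives $\s{zl|xya|w}$.

Intersecting all these categories with $NC$ yields the germs in which $\s w$ joins the class of $\s l$. Intersecting $\s{zl|xya|w}$ with $B$ yields $\s{zl|xyaw}$. The remaining allowed placements of $\s w$ are lines 2, 3, 5, 6, 8 and the germ obtained from Lemma~\ref{L.three}.

\section{Excluding the remaining candidates}\label{sec.wheel}

\subsection{The wheel}
For a rotation invariant $p=(e,c,d,b,\alpha,\xi,\kappa)$, let $\omega(p)$ be the following planar diagram in five copies of $p$. Four \emph{rim} vertices $1,2,3,4$ form a cycle. Each of them has one outer leg and is joined by a \emph{spoke} to the \emph{hub} $0$. The element $\omega(p)$ is rotation invariant, and we mark its coordinates by primes. Put
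\begin{align*}
g&=e+nc,\qquad g'=e'+nc',\qquad h=\alpha+\xi+m\kappa,\\
\Sigma&=2m\alpha+(m-1)\xi+(m^2-m+1)\kappa,\qquad Z=e^2+md^2+m(m-2)b^2,\\
\Theta&=n\xi^3+3n\xi^2\kappa+3(m^2+1)\xi\kappa^2+(m^3+2m-1)\kappa^3\\
&\qquad+6\alpha(\xi+m\kappa)^2+6\alpha^2(\xi+m\kappa)+2\alpha^3,\\
G_0&=c^2-b^2,\qquad G_1=b(c-\kappa),\qquad G_2=b^2-\kappa^2,\\
\Gamma(\mu,\nu)&=c\mu^2-2b\mu\nu+\kappa\nu^2,\qquad
C=\begin{pmatrix}c&-b\\b&-\kappa\end{pmatrix},\qquad D=\begin{pmatrix}d&-b\\b&-\kappa\end{pmatrix}.
\end{align*}

\begin{lem}\label{L.wheel1}
Suppose that $p$ lies in an irreducible category.
\begin{enumerate}
\item If $p^2=\sigma p+\tau I+\rho E$, then
$$g'=(\sigma^3+2\sigma\rho)(\sigma g+\delta\tau+\rho)+g\bigl(\sigma^2(\tau+\rho)+2\sigma\tau g+\rho^2+2\rho\tau+\delta\tau^2\bigr).$$
\item If $c\alpha=0$, then
\begin{align*}
e'={}&e(e^4+nd^4)+4nc(c^2e^2+c^2d^2+mb^2d^2)+2nd(2c^2de+mb^2d^2)\\
&+4nmb\bigl((m-1)b^3d+c^2be+2c^2bd\bigr)\\
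&+n\bigl(mb^4\Sigma+4mb^2c^2(\xi+m\kappa)+2c^4(\xi+n\kappa)\bigr).
\end{align*}
\item If $c=0$, then
\begin{align*}
d'={}&e^2d^3+2meb^2\bigl(d^2+(m-1)b^2\bigr)+meb^2d^2+m(m-1)db^4\\
&+d^3Z+2mb^4\Sigma+2b^2d(e^2+mh^2-Z)+mb^2\Theta.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
(1) Join the legs $1,2$ and the legs $3,4$ of the wheel. Each pair of rim vertices becomes $R(p^2)=\sigma p+\rho I+\tau E$. Hence $\delta g'=\Tr\bigl(p(\sigma p+\rho I+\tau E)^2\bigr)$. Now use $pE=gE$, $\Tr p=\delta g$, $\Tr E=\delta$ and $\Tr I=\delta^2$.

(2) Colour each inner edge black or white. A vertex with no, two adjacent, two opposite or three black legs contributes $e$, $c$, $d$ or $b$, respectively. A vertex with four black legs is $p_\bullet$, and one with a single black leg is zero. A closed black graph with a bridge vanishes. A cycle, a theta graph and a tetrahedron have the values $n$, $nm$ and $nm(m-1)$. A square of trivalent vertices attached to $p_\bullet$ has the value $nm\Sigma$. With all outer legs white, the five summands come from no, two adjacent, two opposite, three and four black spokes.

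(3) Make the legs $2,4$ white and join the black legs $1,3$. This computes $nd'$. As $c=0$, each of the rim paths $123$ and $341$ has a single colour. The first two summands come from zero and from one black path. If both paths are black, the last six summands come from the sets of black spokes
$$\emptyset,\quad\{2,4\},\quad\{1,3\},\quad\{1,2,4\}\text{ or }\{2,3,4\},\quad\{1,2,3\}\text{ or }\{1,3,4\},\quad\{1,2,3,4\}.$$
Three evaluations are needed here. First, join two copies of $p$ along three strands and compare the two colours. This gives $e^2+nd^2+nmb^2=d^2+3mb^2+\Tr(p_\bullet^2)/n$, so $\Tr(p_\bullet^2)=nZ$. Secondly, the spokes $\{1,2,3\}$ give the graph $\Tr(p_\bullet^2(Q_4-I_\bullet))=n(e^2+mh^2-Z)$. Finally, four black spokes give a triangular bipyramid with $p_\bullet$ at the three equatorial vertices. Expanding these gives $nm\Theta$. The first four terms of $\Theta$ use only $X_\bullet$ and $Q_4$, and the last three use one, two and three non-crossing pairings.
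\end{proof}

\begin{lem}\label{L.wheel2}
For any $p$ with $\alpha=0$, we have
\begin{align*}
\xi'={}&n\xi^5+4n\kappa\xi^4+\bigl(2(m^2+m+1)\kappa^2-4G_2\bigr)\xi^3\\
&+6m(b^2d-2b^2\kappa+\kappa^3)\xi^2+\bigl(\tr(D^4)+4\tr(CDCD)\bigr)\xi,\\
\alpha'={}&2\bigl(m\Gamma(b,\kappa)+\Gamma(c,b)\bigr)\xi^2+(5G_2^2-4G_1^2)\xi\\
&+eG_0^2-2(c+d)G_1^2-2cG_0G_2+8bG_1G_2-3\kappa G_2^2\\
&+2n\Gamma(G_1,G_2)+2\Gamma\bigl(cd-b^2,b(d-\kappa)\bigr).
\end{align*}
\end{lem}
\begin{proof}
Choose the vertices that carry the summand $\xi X_\bullet$, and colour the edges. Then expand every black edge as shrunk minus deleted. A pairing arises when the shrunk edges connect exactly the paired legs. An edge between its two blocks thus contributes $1$ if white and $-1$ if black. These signs are built into $C$, $D$, $G_j$ and $\Gamma$.

Consider $\{13\}\{24\}$. Suppose that the hub is a crossing. The rim vertices that are not crossings form the empty set, a point, an opposite pair, an adjacent pair, a triple, or the whole rim. These cases give
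$$n\xi^5,\quad4n\kappa\xi^4,\quad2(m^2+m+1)\kappa^2\xi^3,\quad-4G_2\xi^3,\quad4m(b^2d-2b^2\kappa+\kappa^3)\xi^2,\quad\xi\tr(D^4).$$
If the hub is not a crossing, only an opposite pair and a triple contribute. They give $2m(b^2d-2b^2\kappa+\kappa^3)\xi^2$ and $4\xi\tr(CDCD)$.

Consider $\{12\}\{34\}$. A single crossing gives $\xi G_2^2$ at the hub and $\xi(G_2^2-G_1^2)$ at each rim vertex. Crossings at $1,2$ or at $3,4$ give the term with $\xi^2$. Any other non-empty set of crossings connects legs from different blocks. Suppose there is no crossing. If at most one spoke is shrunk, then the rim edges $12$ and $34$ are shrunk, and a set of $j$ black spokes has the factor $(-1)^j(1-j)$. This gives the second line of $\alpha'$. Otherwise, exactly the spokes $1,2$ or the spokes $3,4$ are shrunk. The rim edge between them is then a black loop or is white, which gives the third line.
\end{proof}

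We now assume that a scheme from (a)--(d) occurs in a germ, and derive a contradiction. As $\omega(p)$ is rotation invariant, the presence of $v$ or $q$ plays no role in (a)--(c). If the scheme has two classes and is spanned by $p$ and $E+I$ modulo $E$, then
\begin{equation}\label{eq.test}
\omega(p)=\lambda p+\mu(E+I)\qquad\text{for some }\lambda,\mu\in\C.
\end{equation}

\subsection{Case (a)}
The scheme $\s{xza|ylw}$ is given by
$$p=(m,0,-m,\sqrt{1-m},-1,0,2),\qquad(\sigma,\tau,\rho)=(m-1,m,0).$$
Here $\Sigma=2(m-1)^2$, $Z=4m^2-2m$ and $\Theta=8m^3-24m^2+28m-10$. Lemma~\ref{L.wheel1} gives
\begin{align*}
e'&=m^6+4m^5+2m^4-4m^3-2m^2+2m,\\
c'&=-m^5-m^4-2m^3+7m^2-3m,\\
d'&=-3m^5-4m^4-5m^3+15m^2-6m.
\end{align*}
The components of $\omega(p)$ along $\s z$ and $\s a$ therefore differ by
$$(e'-c')-(c'-d')=mn\delta(\delta-3)(\delta^2-3\delta+1).$$
Both schemes in (a) contain $p$ and have $\s z,\s a$ in one class. So they are excluded unless $\delta^2-3\delta+1=0$.

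In that case, replace $p$ by $p+E+I=(\delta,1,-m,\sqrt{1-m},0,0,2)$. Now $g=2m+3$ and $(\sigma,\tau,\rho)=(n,0,g)$. The two lemmata give
$$\alpha'=\delta(5m^2+8m+2),\qquad e'=\delta^5+n\delta(m^4+10m+10),\qquad g'=g\delta(g^2+n\delta^2).$$
This contradicts \eqref{eq.test}, since
$$g(e'-2\alpha')-e\bigl(g'-(\delta+1)\alpha'\bigr)=\delta mn^3(\delta-3)(2\delta-3)\ne0.$$

\subsection{Case (b)}
Put $r:=m^2+m+2$. The scheme is given by
$$p=(r+4m,0,r,2\sqrt r,2m,-n\delta,4),\qquad(\sigma,\tau,\rho)=(4m,er,0).$$
We compute
\begin{align*}
\Sigma&=-m^3+6m^2-3m+6,\qquad e'=e^5+ner^2\bigl(r^2+8m^2(m+3)\bigr),\\
\Theta&=-m^7-10m^6-18m^5-108m^4+119m^3-42m^2+180m-120.
\end{align*}
Lemma~\ref{L.wheel1} then gives $e'-2c'=e\lambda_1$ and $d'=r\lambda_2$, where
\begin{align*}
\lambda_1&=m^9+14m^8+86m^7+328m^6+777m^5+1442m^4+1160m^3+688m^2+80m+32,\\
\lambda_2&=m^9+6m^8+14m^7+80m^6+401m^5+1314m^4+1480m^3+1072m^2+208m+32.
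\end{align*}
We have $\lambda_1-\lambda_2=8m(m-1)n^2\delta^4$. So \eqref{eq.test} forces
\begin{equation}\label{eq.left}
(m-1)(m^2+m+2)(m^2+5m+2)=0.
\end{equation}

Next, replace $p$ by $p-2m(E+I)=(r,-2m,r,2\sqrt r,0,-n\delta,4)$. Then $g=-(m-1)\delta$ and $(\sigma,\tau,\rho)=(0,n^2\delta^2,-4m\delta)$. The two lemmata give
\begin{align*}
g'-g\xi'/\xi&=16g\delta^2(3m^5+7m^4+m^3-m^2+4m-2),\\
\alpha'&=-16\delta^3(m^5+3m^4+2m^3-4m^2-12m-6).
\end{align*}
Equation \eqref{eq.test} implies $g'-g\xi'/\xi=(\delta+1)\alpha'$, which means
\begin{equation}\label{eq.sextic}
2m^6-2m^5-17m^4-4m^3+29m^2+36m+20=0.
\end{equation}
This sextic takes the value $64$ at $m=1$ and $-124$ at $m=3$. The quadratics in \eqref{eq.left} are monic and irreducible over $\mathbb Q$. Their values at $m=3$ are $14$ and $26$, which do not divide $124$. Hence \eqref{eq.left} and \eqref{eq.sextic} have no common solution.

\subsection{Case (c)}
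In the setting of Section~\ref{secc.tri}, let $p=(\ell-1)X-2Q$. We claim that
\begin{equation}\label{eq.exotic}
\omega(p)\equiv16(\ell+1)(\ell-2)(\ell-3)\,Q\pmod{\C p+\C(E+I)}.
\end{equation}
Take the black instance, where $p=(0,0,0,0,0,m,-2)$. Lemma~\ref{L.wheel2} gives
$$\xi'/\xi=nm^4-24m^2+80,\qquad\alpha'=-16m^3+16m+32.$$
We have $p^2=m^2I_\bullet+4E_\bullet$, and $p$ contracts to $-\delta Q_2$. The proof of Lemma~\ref{L.wheel1}(1), with loop value $n$, shows that $\omega(p)$ contracts to $-\delta(16+8m^2+nm^4)Q_2$. The element $\omega(p)-(\xi'/\xi)p-\alpha'(E_\bullet+I_\bullet)$ is a multiple of $Q_4$, and it therefore contracts to $16n\delta(\delta-3)(\delta-4)Q_2$. This proves \eqref{eq.exotic} in the black instance. All coefficients are polynomials in $\ell$, so it holds in the full instance as well. There $\ell=\delta$, and $p$ gives the scheme $\s{xzal|yw}$. Thus \eqref{eq.test} fails for $\delta\ne-1,3$.

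\subsection{Case (d)}
Let $\delta=3$. Intersecting $\s{x|zl|yaw}$ with the category of germ $\s{xzl|ya|w}$ would produce the scheme (b), which is impossible.

Suppose that $\s{xw|zl|ya}$ occurs. By intersecting with $\s{x|zl|ya|w}$, we may assume that $q$ is absent. The idempotent $\s y+\s a$ has $\kappa=2/3$ and $b_1^2=1/9$, whereas $E$, $I$ and $\s z+\s l$ have $\kappa=b_1=0$. So every element of the germ on four points satisfies $\kappa^2=4b_1^2$. The germ contains $\zeta=2\circ^{\otimes4}+E_\bullet+I_\bullet-X_\bullet$, as well as a rotation invariant $p$ with $p_\bullet=Q_4$.

Form the wheel with $\zeta$ at the vertices $1,0,3$ and $p$ at $2,4$. It has $b_1=0$, because the legs $1$ and $3$ must have the same colour. To find $\kappa$, expand the three copies of $E_\bullet+I_\bullet-X_\bullet$. The terms with three, two, one and no crossings contribute $0$, $6m$, $-6(m+n)$ and $2m+4n$. Hence $\kappa=-2$, a contradiction.

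Together with Sections \ref{sec.cand} and \ref{sec.exist}, this proves Theorem~\ref{T.irr}.

\section{Categories with the double singleton}\label{sec.red}

\begin{proof}[Proof of Theorem~\ref{T.red}]
If $\circ\otimes\circ\in K$, then $K$ is the direct sum of its components with prescribed colours. Two neighbouring white points can be inserted or removed, and $Q_2\otimes\circ\in K$ if and only if $\circ\in K$. So the stated data determine the germ.

The quotient $H/\C E_\bullet$ is one of the five unital subalgebras of $\C^3$, and these are the five spaces listed. By \eqref{eq.exotic} with $\ell=n$, the last one requires $\delta\in\{3,4\}$. Each of $\circ$ and $Q_3\otimes\circ$ generates $Y$. Each of $Q_3$ and $Q_3\otimes\circ$ generates $Q_4$. Any two of $\circ$, $Q_3$, $Q_3\otimes\circ$ generate the third. This leaves only the listed subsets.

Conversely, each listed $H$ equals $\mathcal H(4)$ for a category $\mathcal H$ of black elements with $\mathcal H(3)=0$. For the first four, take the planar or all pairings, and the planar or all trivalent graphs with an even number of legs. For the last one, use Lemma~\ref{L.three} if $\delta=4$. If $\delta=3$, add the black part of $\Nc_P$ to the planar pairings. When $Q_4\in H$, we may instead arrange $Q_3\in\mathcal H$ by allowing any number of legs.

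We now add white points, following \cite[\S6.5]{GW19}. The first way is to join the white points in non-crossing pairs and to put an element of $\mathcal H$ in each region between the pairs. The span is a category, since contracting two white points either removes a pair or merges two regions. The second and third ways insert an even or an arbitrary number of white points anywhere into elements of $\mathcal H$.

If $\mathcal H(3)=0$, the three ways give the subsets $\emptyset$, $\{Y\}$ and $\{\circ,Y\}$. If $Q_3\in\mathcal H$, they give $\{Q_3\}$, $\{Q_3,Y\}$ and the whole set. The part of even length of the last category gives $\{Q_3\otimes\circ,Y\}$.
\end{proof}

\section{Consequences and concluding remarks}\label{sec.end}

\subsection{The involution}
\begin{proof}[Proof of Theorem A]
The lists and their sizes have been established. The only crossing partition on at most four points is $X$. So the easy categories in the lists are the seven non-crossing ones and the six containing $X$, all of which are generated on at most four points \cite{BS09,Web13}.

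Let $\delta$ be real. A category in the lists is closed under reflection if and only if its germ is. This holds for all germs of Theorem~\ref{T.red}, and for all schemes with $\s x,\s y$ in one class. For the other schemes, we may name $\s x$ so that $s$ is $1$, $2/\delta$, $2/(n\delta)$ or $(4-\delta)/\delta$. All coordinates of $\s x$ are then real, except possibly $b$. Its square $s(1-s)/(2m)$ equals, respectively,
$$0,\qquad\frac1{\delta^2},\qquad\frac{\delta+1}{n^2\delta^2},\qquad\frac{4-\delta}{\delta^2}.$$
If $b$ is real, the reflection preserves the scheme, and hence the lines $\C v$ and $\C q$ determined by it. Otherwise, it maps the scheme to its image under $\Tc$, which is a different scheme. This removes lines 7 and 8 for $\delta<-1$, and line 9 for $\delta>4$.
\end{proof}

\subsection{Quantum groups}
\begin{cor}
The number of compact quantum groups $S_N\subseteq G\subseteq O_N^+$ defined by intertwiners with at most four legs is $32$ for $N=3$, $51$ for $N=4$, and $37$ for every $N\ge5$.
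\end{cor}
\begin{proof}
By Tannaka--Krein duality \cite{Wor88}, these quantum groups correspond to the involutive germs containing $\Nc_P(4)$. This space is zero for $N\ge4$. For $N=3$, it is $\C\s w$, which lies in $22$ germs of Theorem~\ref{T.irr} and in $10$ germs of Theorem~\ref{T.red}.
\end{proof}

\subsection{The algorithm}
The algorithm of \cite[\S3]{GW19} closes a set of generators under rotations, contractions, and tensor products of total length at most $l_0$. No bound on $l_0$ ensuring a correct output was available there.

\begin{cor}
Fix $\delta\ne0,1,2$. This closure has the same spaces on at most four points as the generated category, for all sets of generators on at most four points, if and only if $l_0\ge10$.
\end{cor}
\begin{proof}
A wheel can be built from its hub by attaching one rim vertex at a time. The intermediate results have six legs, so no tensor product exceeds length ten. The other operations in the necessity proofs of Theorems \ref{T.irr} and \ref{T.red} need length at most eight. Hence, for $l_0\ge10$, the output on at most four points is the germ of a category containing the generators. It also lies in the generated category, so the two agree.

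Let $l_0\le9$ and start from the generator $p$ of case (b). The span of $E,I,p$ is closed under rotation and composition, and it contracts to $\C\sqcap$. So planar diagrams with at most two copies of $p$ and at most four legs give nothing new. The only available tensor products have a factor of length at most two, or two factors of length four. By induction, the output is spanned by diagrams with at most two copies of $p$. It thus misses $\omega(p)$.
\end{proof}

\begin{rem}[On longer generators]
Theorems \ref{T.irr} and \ref{T.red} describe the spaces on at most four points of \emph{every} category with $\delta\neq0,1,2$, whatever its generators are. They do not classify the categories sharing a given germ.
\end{rem}

\end{document}
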